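\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cs}{\mathsf s}
\newcommand{\ct}{\mathsf t}
\newcommand{\cu}{\mathsf u}
\newcommand{\ep}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Crossing symmetry of four-point functions in critical loop models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the four-point bootstrap equations of critical loop models with central charge $13-6\beta^2-6\beta^{-2}$. For arbitrary external fields, diagonal or not, we prove that every combinatorial map gives a crossing symmetric series of Virasoro conformal blocks. Its coefficients are products of double Gamma functions and polynomials in the loop weights, up to one explicit pole. This was conjectured by Nivesvivat, Ribault and Jacobsen. The result holds for all non-real $\beta^2$ with positive real part and for almost all $\beta^2>0$. The proof interprets a bilinear series of conformal blocks as an infinite combination of curves in the skein module of the four-holed sphere.
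\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns four-point functions on the sphere in critical loop models, a family of conformal field theories which includes the $O(n)$ and Potts models. The central charge is $c=13-6\beta^2-6\beta^{-2}$, and a contractible loop has weight $n=-2\cos\pi\beta^2$. The primary fields $V_{r,s}$ have been known since \cite{DSZ}. The field $V_{r,s}$ creates $2r$ legs and is called diagonal if $r=0$.

Based on numerical solutions of the crossing equations, the authors of \cite{GJNRS} conjectured that every combinatorial map, i.e.\ every way to connect the legs of four fields, gives a solution (see \cite{R2} for diagonal fields). Nivesvivat, Ribault and Jacobsen \cite{NRJ} conjectured that this solution has the form
\begin{equation}\label{intro}
G=\sum_{r,s}d_{r,s}\,D_{r,s}\,F_P(z)\bar F_{\bar P}(\bar z).
\end{equation}
Here $F_P,\bar F_{\bar P}$ are Virasoro conformal blocks and $D_{r,s}$ is an explicit product of double Gamma functions. Apart from one simple pole, $d_{r,s}$ should be a polynomial in the loop weights, of degree at most $r(r-1)$ in $n$.

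Roux, Jacobsen and Saleur \cite{RJS} recently expressed the coefficients through Jones--Wenzl projectors. They assumed certain properties of the lattice scaling limit and checked the result in examples. For diagonal external fields there is also a probabilistic approach, outlined in \cite{Letter} and developed in \cite{CLE} for simple conformal loop ensembles, i.e.\ for $1<\beta^2<3/2$. We claim no novelty for crossing symmetry in that case. For general fields with legs, and for non-real $\beta^2$, we know of no earlier proof.

Our result is Theorem \ref{main}. It gives convergence, crossing symmetry, the projector formula, polynomiality and the degree bound, for all external fields and all maps. The parameter $\beta^2$ may be any non-real number with positive real part, or any positive Diophantine number.

The paper is organized as follows. Section \ref{sec:loop} contains definitions and the theorem. In Section \ref{sec:blocks} we collect products of two normalized conformal blocks into a difference operator of infinite order
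\begin{equation}\label{introZ}
Z=\sum_r\sum_{j\in\Z}\Phi(P+j\beta^{-1})\,\Phi^*(P+j\beta^{-1}+r\beta)\,T^r,\qquad T^rf(P)=f(P+r\beta).
\end{equation}
Summing blocks, or products of two blocks, over a lattice of momenta with Barnes-type weights is a technique from the theory of Painlev\'e $\tau$ functions \cite{GIL,ILT,BS}. We also use Verlinde operators \cite{AGGTV,DGOT}.

In Section \ref{sec:skein} we represent curves on the four-holed sphere by difference operators (cf.\ \cite{DS} for closed curves). We describe the image by conditions on zeros and poles, in the spirit of \cite{GKV}. A map defines a functional $\varphi$ on curves, and the $d_{r,s}$ are its coordinates.

In Section \ref{sec:cross} we expand $Z$ in curves; a related expansion for $c=1$ appears in \cite{BC}. We then show that the result does not depend on the channel. As in \cite{R1,Letter}, this step uses density of degenerate momenta. The four-point function is $\varphi(Z)$.

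Below $C$ and $\delta$ denote positive constants which may change from line to line. A product containing signs $\pm$ is taken over all their choices.

\section{Critical loop models}\label{sec:loop}

\subsection{Spectrum and reference structure constants}

Let $\re\beta>0$ and $\re\beta^2>0$. Put
\[
Q=\beta+\beta^{-1},\quad \Delta(P)=\tfrac{c-1}{24}+P^2,\quad p_{j,k}=\tfrac12(j\beta-k\beta^{-1}),\quad w(P)=2\cos2\pi\beta P .
\]
We call $\beta$ \emph{admissible}, respectively a momentum $P$ \emph{regular}, if for some $\varepsilon,\tau>0$
\begin{equation}\label{dioph}
|p_{j,k}|\ge\frac{\varepsilon}{(|j|+|k|)^{\tau}}\ \text{ on }\Z^2\setminus0,\qquad\text{respectively}\qquad |P-p_{j,k}|\ge\frac{\varepsilon}{(1+|j|+|k|)^{\tau}}\ \text{ on }\Z^2 .
\end{equation}
If $\beta^2\notin\R$, then $\beta$ is admissible and every $P$ other than the $p_{j,k}$ is regular. Almost all $\beta>0$ are admissible.

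The field $V_{r,s}$, $r\in\frac12\Z_{\ge0}$, has left and right momenta
\begin{equation}\label{PP}
P=\tfrac12(s\beta^{-1}-r\beta),\qquad \bar P=P+r\beta .
\end{equation}
Given $r$, we always relate $P,\bar P$ and $s$ in this way. We place fields $V_{r_i,s_i}$, $i=1,\dots,4$, with momenta $P_i,\bar P_i$ at $0,z,1,\infty$. We assume $\sum r_i\in\Z$ and $r_is_i\in\Z$; thus $s_i$ is an arbitrary complex number if $r_i=0$.

Denote by $F_P(z)=z^{\Delta(P)-\Delta(P_1)-\Delta(P_2)}(1+O(z))$ the Virasoro block with external momenta $P_i$, and by $\bar F_P$ the block with external momenta $\bar P_i$. The double Gamma function $\Gamma_\beta=\Gamma_{1/\beta}$ has no zeros, has simple poles at $-\beta\Z_{\ge0}-\beta^{-1}\Z_{\ge0}$, and satisfies
\begin{equation}\label{shift}
\frac{\Gamma_\beta(u+\beta)}{\Gamma_\beta(u)}=\sqrt{2\pi}\,\frac{\beta^{\beta u-1/2}}{\Gamma(\beta u)},\qquad
\frac{\Gamma_\beta(u+Q)\,\Gamma_\beta(u)}{\Gamma_\beta(u+\beta)\,\Gamma_\beta(u+\beta^{-1})}=\frac1u .
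\end{equation}
Put $h_0=1$, $h_r=2\sin2\pi\beta P$ for $r\notin\Z$, and $h_r=4\sin2\pi\beta P\,\sin\pi s$ for $r\in\Z_{>0}$. Define
\begin{gather*}
C^{ij}_{r,s}=\prod_{\ep_1,\ep_2,\ep_3=\pm}\Gamma_\beta\Bigl(\tfrac Q2+\tfrac\beta2|\ep_1r_i+\ep_2r_j+\ep_3r|+\tfrac1{2\beta}(\ep_1s_i+\ep_2s_j+\ep_3s)\Bigr)^{-1},\\
D_{r,s}=h_r\,C^{12}_{r,s}C^{34}_{r,s}\prod\Gamma_\beta(\beta^{-1}\pm2P)\prod\Gamma_\beta(\beta\pm2\bar P),\qquad
\mathcal T_{r,s}=D_{r,s}F_P(z)\bar F_{\bar P}(\bar z).
\end{gather*}
By \eqref{shift}, $D_{r,s}$ is the reference constant of \cite{NRJ} up to a nonzero factor depending only on $r,s$. For $r\in\Z_{>0}$ and $s\in\Z$ the function $\mathcal T_{r,s+i\eta}$ may have a simple pole at $\eta=0$. We then define $\mathcal T_{r,s}$ as the constant term of its expansion for real $\eta\to0$. These terms form the logarithmic blocks.

Fix three regular momenta $P_\cs,P_\ct,P_\cu$. The $\cs$-channel series is
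\begin{equation}\label{Gs}
G^\cs(z)=d_0\sum_{s\in2\beta P_\cs+2\Z}\mathcal T_{0,s}+\sum_{\substack{r\in r_1+r_2+\Z\\ r>0}}\ \sum_{s\in\frac1r\Z}d_{r,s}\,\mathcal T_{r,s},
\end{equation}
where the first sum is absent if $r_1+r_2\notin\Z$. The series $G^\ct(z)$ has the same form, with fields in the order $(3,2,1,4)$, argument $1-z$ and momentum $P_\ct$. The series $G^\cu(z)$ has the order $(4,2,1,3)$, argument $1/(1-z)$, momentum $P_\cu$ and the prefactor $(1-z)^{-2\Delta(P_2)}(1-\bar z)^{-2\Delta(\bar P_2)}$. Each channel has its own coefficients $d$.

\subsection{Combinatorial maps. Main theorem}

Let $\Sigma$ be the sphere with four holes, with $2r_i$ marked points on the $i$-th boundary circle. A \emph{diagram} is an isotopy class of disjoint closed curves and arcs, where the arcs join the marked points in pairs. Let $\rho_i$ rotate the ends at the $i$-th circle by one step, in a direction fixed by the orientation.

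A \emph{combinatorial map} is a diagram without closed curves and without boundary-parallel arcs, taken up to homeomorphisms of $\Sigma$ fixing the boundary. Fix a map. For a diagram $\gamma$ put $\varphi_0(\gamma)=0$ unless its arcs form this map. If they do, let $\varphi_0(\gamma)$ be the product of the weights of its closed curves. The weight is $n$ for a contractible curve and $w_i=w(P_i)$ for a curve around the $i$-th hole. It is $w_\cs=w(P_\cs)$, $w_\ct=w(P_\ct)$ or $w_\cu=w(P_\cu)$ for a curve around the holes $\{1,2\}$, $\{2,3\}$ or $\{2,4\}$. Put
\begin{equation}\label{phi}
\varphi(\gamma)=\sum_{k_i\bmod2r_i}e^{-i\pi\sum k_is_i}\,\varphi_0(\rho_1^{k_1}\cdots\rho_4^{k_4}\gamma),
\end{equation}
with $k_i=0$ if $r_i=0$. Then $\varphi(\rho_i\gamma)=e^{i\pi s_i}\varphi(\gamma)$, and $\varphi$ is invariant under Dehn twists. Maps related by the $\rho_i$ give proportional functionals and are identified in \cite{GJNRS}.

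Let $x$ and $y$ be the standard curves around $\{1,2\}$ and $\{2,3\}$. The curve $x$ cuts $\Sigma$ into two pairs of pants. Each of them carries a system of essential arcs with $2r$ ends on $x$, unique up to rotations at the boundary. We fix such systems $Y_r,Y_r'$.

Let $\mathcal U_r$ be the algebra of crossingless diagrams in an annulus with $2r$ points on each side. It is generated by the rotation $\rho$ and the Temperley--Lieb generators $e_i$ (there are none if $2r=1$). We impose $\rho^{2r}=1$ and replace contractible and non-contractible loops by $n$ and $w_\cs$. This is a finite-dimensional uncoiled algebra \cite{LM}. For $s\in\frac1r\Z$ let $\Pi_{r,s}\in\mathcal U_r$ be the Jones--Wenzl projector, determined over $\C(n,w_\cs)$ by
\begin{equation}\label{JW}
\Bigl(\sum_ie_i\Bigr)\Pi_{r,s}=0,\qquad \Pi_{r,s}\equiv\pi_{r,s}:=\frac1{2r}\sum_{k=0}^{2r-1}e^{-i\pi ks}\rho^k\quad\text{modulo diagrams with caps}.
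\end{equation}
Finally, put
\[
w_{r,s}=2\cos\pi(s-r\beta^2),\qquad \kappa_{r,s}=\prod_{j\in r+\Z,\ 0<j<r}\bigl(2\cos2\pi j\beta^2-2\cos2\pi s\bigr).
\]
Note that $\kappa_{r,s}$ is a polynomial in $n$ of degree $\lfloor(r-\frac12)^2\rfloor$.

\begin{thm}\label{main}
Let $\beta$ be admissible. For any four fields and any combinatorial map there are roots of unity $\theta_0,\theta_{r,s}$ in each channel, independent of $\beta$ and of the weights, such that the coefficients
\begin{equation}\label{dformula}
d_0=\theta_0\,\varphi(Y_0Y_0'),\qquad d_{r,s}=\theta_{r,s}\,\kappa_{r,s}\,\varphi(Y_r\Pi_{r,s}Y_r')
\end{equation}
have the following properties.
\begin{enumerate}
\item[(i)] If $(r,s)\notin\Z^2$, then $d_{r,s}$ is a polynomial in $n,w_\cs,w_\ct,w_\cu$ and the weights $w_i$ of the diagonal external fields. If $(r,s)\in\Z^2$, the same holds for $(w_\cs-w_{r,s})d_{r,s}$. In both cases $d_{r,s}=O(n^{\lfloor(r-1/2)^2\rfloor})$ as $n\to\infty$. The analogous statements hold in the other channels.
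\item[(ii)] For $z$ in the upper half-plane outside a discrete set, the three series converge absolutely and
\[
G^\cs(z)=G^\ct(z)=G^\cu(z).
\]
\end{enumerate}
\end{thm}

\begin{Remark}
For integer $r$ the exponent in (i) is $r(r-1)$, as in \cite{NRJ}. For half-integer $r$ it is $r(r-1)+\frac14$; this correction is needed already for $r=\frac12$. The discrete set in (ii) appears because we continue conformal blocks in the nome only as meromorphic functions. It is expected to be empty.
\end{Remark}

\begin{Remark}
It is also conjectured in \cite{GJNRS} that these solutions span all solutions and that they are limits of lattice sums. We do not address these two statements.
\end{Remark}

\section{Virasoro conformal blocks}\label{sec:blocks}

In this section the $s_i$, and hence the $P_i$, are arbitrary complex numbers.

\subsection{Zamolodchikov recursion and estimates}

Let $q$ be the elliptic nome of $z$. Let $\mu$ run over the four numbers $P_2\pm P_1$, $P_3\pm P_4$, and put
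\[
\Lambda_{a,b}=\{p_{j,k}:\ j=1-a,3-a,\dots,a-1,\ \ k=1-b,3-b,\dots,b-1\}.
\]
We use the recursion of \cite{Z1}. It states that $F_P=(16q)^{P^2}L(z)H_P$, where $L$ is an explicit product of powers of $z$, $1-z$, $\theta_3(q)$ which does not depend on $P$, and that as power series in $q$
\begin{gather}
H_P=1+\sum_{a,b\ge1}\frac{u_{a,b}}{P^2-p_{a,b}^2},\qquad u_{a,b}=(16q)^{ab}R_{a,b}\,H_{p_{a,-b}},\label{rec}\\
R_{a,b}=-\frac12\,\prod_\mu\prod_{p\in\Lambda_{a,b}}(\mu+p)\ \Big/\prod_{\substack{-a<j\le a,\ -b<k\le b\\ (j,k)\ne(0,0),(a,b)}}2p_{j,k}.\nonumber
\end{gather}
The estimates of this subsection are locally uniform in $z$ and $P_i$. They are also uniform for $\beta$ in a compact set on which \eqref{dioph} holds with fixed constants.

\begin{lemma}\label{lem:fred}
There is a function $\mathfrak d$, holomorphic in $|q|<1$ and in the $P_i$ and equal to $1$ at $q=0$, such that the $\mathfrak d\,u_{a,b}$ are holomorphic and locally bounded by $Ce^{-\delta ab}$.
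\end{lemma}

\begin{proof}
Apart from the two omitted points, the $p_{j,k}$ in the denominator of $R_{a,b}$ form the set $\Lambda_{a,b}+\{0,p_{1,0},p_{0,1},p_{1,1}\}$. So $16^{ab}R_{a,b}$ is, up to a constant, a product over $p\in\Lambda_{a,b}$ of ratios which are $1+O(1/|p|)$ for $|p|>C$. The set $\Lambda_{a,b}$ consists of $\min(a,b)$ arithmetic progressions with step $\beta^{\pm1}$. Each contains boundedly many $p$ with $|p|\le C$, and by \eqref{dioph} their ratios are at most $(2ab)^C$. Hence
\[
16^{ab}|R_{a,b}|\le(2ab)^{C\min(a,b)} .
\]
Now \eqref{rec} is a linear system $u=u^0+Ku$. Its denominators $p_{a,-b}^2-p_{a',b'}^2$ are at least $(2aba'b')^{-C}$ in modulus. For $|q|<e^{-\delta}$ the entries of $K$ in the coordinates $e^{\delta ab}u_{a,b}$ are absolutely summable. So $K$ is of trace class, and we take $\mathfrak d=\det(1-K)$.
\end{proof}

From now on $z\notin(-\infty,0]\cup[1,\infty)$ is such that the determinants $\mathfrak d$ do not vanish, for both chiralities and in the channels under consideration. This excludes a discrete set. Residues and derivatives in $P$ are taken termwise in \eqref{rec}.

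Put $U(t)=1/\Gamma_\beta(\frac Q2+t)$ and $g(P)=\prod\Gamma_\beta(\beta^{-1}\pm2P)$. Let $\bar\mu$ be defined like $\mu$, with $\bar P_i$ in place of $P_i$. The normalized blocks are the even functions
\[
\Phi(P)=g(P)\prod_\mu\prod U(\mu\pm P)\,F_P(z),\qquad
\Phi^*(P)=\prod\Gamma_\beta(\beta\pm2P)\prod_{\bar\mu}\prod U(-\bar\mu\pm P)\,\bar F_P(\bar z).
\]

\begin{lemma}\label{lem:bound}
If $P$ satisfies \eqref{dioph} with $\varepsilon\le1$, then
\begin{equation}\label{Phibound}
|\Phi(P)|\le|q^{P^2}|\,\bigl((2+|P|)/\varepsilon\bigr)^{C(1+|P|)} .
\end{equation}
If \eqref{dioph} is assumed for all $p_{j,k}$ except one point $p$ close to $P$, the same bound holds for $(P-p)\Phi(P)$ and its first two derivatives. The same is true for $\Phi^*$, with $\bar q$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:fred} gives $|H_P|\le C\varepsilon^{-2}$. The duplication formula writes $\Gamma_\beta(2u)$ as $2^{-2u^2}e^{O(1+|u|)}$ times four functions $\Gamma_\beta(u+\mathrm{const})$. So $16^{P^2}\Phi/F_P$ is $e^{O(1+|P|)}$ times eight ratios $\Gamma_\beta(\pm P+u)/\Gamma_\beta(\pm P+u')$, with equal signs and bounded $u,u'$.

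Write such a ratio as a Weierstrass product of genus two over $\nu\in\beta\Z_{\ge0}+\beta^{-1}\Z_{\ge0}$, and let $N=2+|P|$. The factors with $|\nu|>CN$ are $\exp O(N^2/|\nu|^3)$, and their product is $e^{O(N)}$. For $|\nu|\le CN$ the exponential convergence factors give $N^{O(N)}$. The remaining factors are at most $1+C/|\pm P+u+\nu|$. They form $O(N)$ progressions, each contributing at most $(N/\varepsilon)^C$. This proves \eqref{Phibound}. The bounds for derivatives follow from the Cauchy inequalities applied to each term of \eqref{rec}.
\end{proof}

Consider a shift $P_i\mapsto P_i+r_i\beta$, $P\mapsto P+r\beta$ with $r\in r_1+r_2+\Z$; here we allow $r_i$ and $r$ of any sign. It changes each of the eight forms $t=\mu\pm P$ by $\nu_t\beta$ with $\nu_t\in\Z$. Put
\begin{equation}\label{M}
M_r(P)=\prod_{t:\ \nu_t>0}\ \prod_{l=0}^{\nu_t-1}2\cos\pi\beta\bigl(t+(l+\tfrac12)\beta\bigr).
\end{equation}
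Then $M_{-r}(-P)=M_r(P)$ and $M_r(P+\beta^{-1})=(-1)^{\ep_r}M_r(P)$, where $\ep_r\in\{0,1\}$ and $\ep_0=0$. With $B(t)=\Gamma(\frac12+\beta t)\beta^{-\beta t}/\sqrt{2\pi}$, formula \eqref{shift} gives
\begin{equation}\label{UB}
U(t+\tfrac\beta2)=B(t)\,U(t-\tfrac\beta2),\qquad B(t)B(-t)=\frac1{2\cos\pi\beta t}.
\end{equation}
Applying this to $U(t)U(-t-\nu_t\beta)$ for each $t$ with $\nu_t>0$, we get
\begin{equation}\label{TPhi}
\mathcal T_{r,s}=h_r\,\Phi(P)\,\Phi^*(\bar P)/M_r(P).
\end{equation}

\begin{lemma}\label{lem:T}
For $r>0$ and $s\in\frac1r\Z$ we have $|\mathcal T_{r,s}|\le C\exp\bigl(-\delta(r^2+s^2)-\pi r^2|\im\beta^2|\bigr)$.
\end{lemma}

\begin{proof}
The numbers $4rP$ and $4r\bar P$ are of the form $p_{j,k}$. So Lemma \ref{lem:bound} applies with $\varepsilon=(2+r+|s|)^{-C}$, in its second form if $(r,s)\in\Z^2$. Since $P^2-\bar P^2$ is real,
\[
|q^{P^2}\bar q^{\bar P^2}|=|q|^{(r^2\re\beta^2+s^2\re\beta^{-2})/2}.
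\]
For large $r$, $M_r$ consists of four strings of factors $2\cos\pi(\alpha+l\beta^2)$, with bounded $\im\alpha$ and $|l|\le r/2+O(1)$. The function $D_{r,s}$ is entire in $s_2,s_3$. To estimate it we may add the same number $\zeta$ to both and take the maximum over a circle $|\zeta|=\mathrm{const}\in[1,2]$. Choose the circle at distance $\delta/r$ from the $O(r)$ nearby zeros of $M_r$. On it $|M_r|\ge(2+r)^{-Cr}e^{\pi r^2|\im\beta^2|}$.
\end{proof}

\subsection{Residues. The bilinear series}

In the rest of this section $\beta$ is real and admissible. For $\im P\ne0$ and $r\in r_1+r_2+\Z$ let $Z_r(P)$ be the coefficient of $T^r$ in \eqref{introZ}. It is $\beta^{-1}$-periodic, and $Z_{-r}(-P)=Z_r(P)$. By Lemma \ref{lem:bound}, if $|\im P|$ is bounded below, then
\begin{equation}\label{Zbound}
|Z_r(P)|\le C\exp\bigl(-\delta r^2+C|\im P|^2\bigr).
\end{equation}

\begin{prop}\label{prop:entire}
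For any polynomial $f$ in $w(P)$ the function $Zf$ extends to an entire function of $P$.
\end{prop}

\begin{proof}
The poles of $\Phi$ are simple and lie at the points $p_{a,b}$ with $b\ne0$. We claim that
\begin{equation}\label{res}
\operatorname{Res}_{p_{a,b}}\Phi+\operatorname{Res}_{p_{a,-b}}\Phi=0 .
\end{equation}
Since $\Phi$ is even, it is enough to take $a,b\ge1$. Then the first pole comes from $F_P$, which has residue $R_{a,b}F_{p_{a,-b}}/2p_{a,b}$, and the second comes from $g$. Iterating the second formula of \eqref{shift}, we find
\[
\frac{\prod U(\mu\pm p_{a,-b})}{\prod U(\mu\pm p_{a,b})}=\prod_{p\in\Lambda_{a,b}}(\mu+p),\qquad
\frac{\operatorname{Res}_{p_{a,-b}}g}{g(p_{a,b})}=\frac12\prod_{\substack{-a<j\le a,\ -b<k\le b\\ (j,k)\ne(0,0)}}\frac1{2p_{j,k}} .
\]
This gives \eqref{res}.

Let $h$ be even, entire and $\beta$-periodic. We show that $\sum_j(\Phi h)(P+j\beta^{-1})$ is entire. For this it suffices that its Fourier coefficients on the lines $\im P=\pm1$ agree. Their difference is proportional to the sum of the residues of $\Phi(P)h(P)e^{2\pi ik\beta P}$. Indeed, by the estimates in Lemma \ref{lem:bound} the residue theorem applies to each term of \eqref{rec}. The resulting series converges absolutely: the residue at $p_{a,b}$, $a,b\ge1$, is at most $|u_{a,b}|\exp(C\log^2 2ab)$, and the residues at the poles of $g$ have Gaussian decay. Both $h$ and $e^{2\pi ik\beta P}$ take equal values at $p_{a,b}$ and $p_{a,-b}$. So the sum vanishes by \eqref{res}.

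The block is invariant under $\beta\mapsto\beta^{-1}$, $\mu\mapsto-\mu$. Hence the same statement holds for $\Phi^*$ with the two periods exchanged. It shows that $h(P)=\sum_r(\Phi^*f)(P+r\beta)$ is entire. This function is even and $\beta$-periodic, and $Zf=\sum_j(\Phi h)(P+j\beta^{-1})$.
\end{proof}

\subsection{Degenerate fields and Verlinde operators}

The points $0,z,1,\infty$ with $0<z<1$ cut the real circle into arcs $12,23,34,41$. An \emph{elementary arc} is one of them with a sign at each end. It shifts the two corresponding external momenta by $\pm\beta/2$. Put $S_j(P)=2\sin\pi\beta(2P+j\beta)$, and assign to an elementary arc the operator
\begin{equation}\label{arcs}
M_0(P)\quad\text{for }12,\ 34,\qquad\quad
\frac{M_{-1/2}(P)\,T^{-1/2}-M_{1/2}(P)\,T^{1/2}}{S_0(P)}\quad\text{for }23,\ 41,
\end{equation}
where $M$ is given by \eqref{M} for this shift. For a word $\omega$ in elementary arcs let $\sg^\cs(\omega)$ be the product of these operators. Each factor is taken with the external momenta produced by the letters on its left.

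We write $Z^\cs=Z$, and define $\sg^\ct,Z^\ct$ by exchanging $1\leftrightarrow3$ and $z\leftrightarrow1-z$. For an operator $a=\sum a_rT^r$ put
\[
\tr^\cs_ma=\sum_{p\in\Lambda_{m,1}}a_0(\bar P_1+p),\qquad \tr^\ct_ma=\sum_{p\in\Lambda_{m,1}}a_0(\bar P_3+p).
\]

We need three known facts about degenerate fields, i.e.\ irreducible modules with momenta $p_{a,b}$, $a,b\ge1$, for irrational $\beta^2$.
\begin{enumerate}
\item[(a)] They form a semisimple tensor category with the fusion rules of $\mathfrak{sl}_2\times\mathfrak{sl}_2$ \cite{CJORY}. In particular, the space of five-point blocks has a basis for each trivalent tree. Consider a vertex with momenta $P_a,P_b,P_c$. Moving a leg $p_{2,1}$ from the edge $a$, with fusion channel $P_a+\ep\beta/2$, to the edge $b$, with channel $P_b+\ep'\beta/2$, is given by the Gauss connection matrix (see e.g.\ \cite{ILT,R3})
\begin{equation}\label{gauss}
\frac{\Gamma(1+2\ep\beta P_a)\,\Gamma(-2\ep'\beta P_b)}{\prod\Gamma\bigl(\frac12+\beta(\ep P_a-\ep'P_b\pm P_c)\bigr)} .
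\end{equation}
\item[(b)] If all $P_i=\bar P_i$ are degenerate, the sum $\sum_P\Phi(P)\Phi^*(P)$ over the fusion rules is the same in the $\cs$- and $\ct$-channels. This is the Dotsenko--Fateev correlator \cite{DF}, with structure constants written as in \cite{Z2,R3}. The sum is finite, so $z$ and $\bar z$ may be taken independent.
\item[(c)] If $P_2=p_{a,b}$, the blocks with $P\in P_1+\Lambda_{a,b}$ are the Frobenius solutions of a Fuchsian equation of order $ab$. Its singular points are $0,1,\infty$, and its coefficients are polynomial in $P_1,P_3,P_4$ \cite{BPZ,FF}.
\end{enumerate}

\begin{prop}\label{prop:deg}
Let $\bar P_2=p_{m,m'}$ with odd $m'$, and let $\bar P_1,\bar P_3\notin\R$. Let $\omega$ be a word leading from $\bar P_i$ to $P_i$, along which the first index of the second momentum stays positive. Then
\begin{equation}\label{degtrace}
\tr^\cs_m\bigl(\sg^\cs(\omega)Z^\cs\bigr)=\tr^\ct_m\bigl(\sg^\ct(\omega)Z^\ct\bigr).
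\end{equation}
\end{prop}

\begin{proof}
First let all four fields be degenerate. A four-point block is the leading coefficient of a unique five-point block, in which a field $p_{2,1}$ approaches one end of an elementary arc in a given fusion channel. Move this field along the arc and take the leading coefficient in a given channel at the other end. This defines a linear map between spaces of four-point blocks without reference to a basis.

We compute this map on the basis $\Phi(P)$. Put $I(u)=\Gamma(1+2\beta u)\beta^{-2\beta u}/\sqrt{2\pi}$ and $J(u)=\Gamma(-2\beta u)\beta^{2\beta u}/\sqrt{2\pi}$. Then \eqref{gauss} equals
\[
I(\ep P_a)\,J(\ep'P_b)\Big/\prod B(\ep P_a-\ep'P_b\pm P_c).
\]
Each vertex of $\Phi$ carries the factor $\prod U(P_d\pm P_e\pm P_f)$, where $d$ is the edge $2$ or $3$. Multiply $1/\prod B$ by the ratio of this factor before and after the move. By \eqref{UB} the result is
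\[
\begin{array}{ll}
1&\text{for }(d,+)\to(e,\ep)\text{ and }(e,\ep)\to(d,-),\\[2pt]
\prod2\cos\pi\beta(P_d+\ep P_e\pm P_f)&\text{for }(d,-)\to(e,\ep)\text{ and }(e,-\ep)\to(d,+),\\[2pt]
2\cos\pi\beta(P_d-\ep P_e+\ep'P_f)&\text{for }(e,\ep)\to(f,\ep').
\end{array}
\]
In each case there is one cosine for each form which increases, as in \eqref{M}. An arc $23$ or $41$ passes two vertices and changes $P$ to $P'=P+\ep\beta/2$. The internal edge then contributes
\[
\frac{g(P)}{g(P')}\,J(\ep P)\,I(-\ep P')=\frac{\Gamma(-2\ep\beta P)\Gamma(1+2\ep\beta P)}{2\pi}=-\frac{\ep}{S_0(P)} .
\]
The factors $I,J$ of the external edges are the same in both channels, and we drop them. So the map is given by \eqref{arcs}, with the terms violating the fusion rules omitted.

Apply these maps, letter by letter, to the $z$-dependence in (b). Suppose that the indices of $\bar P_1,\bar P_3,\bar P_4$ are large, close to each other and of suitable parity, so that only the fusion rule of the second field matters. A path which leaves the range allowed by this rule cannot return, because the returning step contains a vanishing cosine. Hence, with $\sg^\cs(\omega)=\sum\omega_rT^r$, the finite sum
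\begin{equation}\label{finite}
\sum\omega_r(\bar P)\,\Phi(\bar P+r\beta)\,\Phi^*(\bar P)\qquad\text{over }\ \bar P\in\bar P_1+\Lambda_{m,m'},\ \ \bar P+r\beta\in P_1+\Lambda_{m-2r_2,m'}
\end{equation}
equals its $\ct$-channel analogue. Since $\beta^2$ is irrational, such triples $(\bar P_1,\bar P_3,\bar P_4)$ are dense in $\R^3$. By (c) both sums are meromorphic in the triple. So they agree identically.

The left side of \eqref{degtrace} is the same sum over all $r$ and over $\bar P=\bar P_1+p_{j,k}$, with $j$ as in $\Lambda_{m,m'}$ and any even $k$. For $|k|>m'$ one of the factors $U$ in $\Phi^*$ vanishes. For $|k|<m'$ and $r$ outside the range in \eqref{finite}, one of the factors $U$ in $\Phi$ vanishes. The other factors are finite, since $\bar P\notin\R$. The right side is treated in the same way.
\end{proof}

\section{Skein module and difference operators}\label{sec:skein}

\subsection{Recoupling}

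In this and the next subsection $\beta^2$ and the $s_i$ are independent variables. Let $\mathcal R$ be the algebra spanned by the functions $e^{i\pi(\alpha\beta^2+\sum\alpha_is_i)}$ with rational $\alpha,\alpha_i$. Put $X=e^{2\pi i\beta P}$, $A=e^{i\pi\beta^2/2}$, $\{k\}=2\sin\pi k\beta^2$ and $\{k\}!=\{1\}\cdots\{k\}$.

Consider the Kauffman bracket skein module of a ball with four Jones--Wenzl boxes on the boundary, of $m_i-1$ strands. It has a basis of $\cs$-channel trees with $m-1$ strands on the internal edge. We label them by $P_i=p_{m_i,1}$ and $P=p_{m,1}$, so that $S_j(P)=-\{m+j\}$.

We recall the recoupling rules \cite{MV}. For a vertex with $a,b,c$ strands put $i_{ab}=(a+b-c)/2$ and $i=(a+b+c)/2$. A thin strand is fused with $a$ strands into $a+1$ and $a-1$ strands with coefficients $1$ and $-\{a\}/\{a+1\}$. A thin arc joining the edges $a,b$ near the vertex, and changing them to $a\pm1,b\pm1$, gives the new vertex multiplied by
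\begin{equation}\label{triangle}
1\ \text{ for }(+,+),\qquad\frac{\{i_{bc}\}}{\{b\}}\ \text{ for }(+,-),\qquad-\frac{\{i_{ab}\}\{i+1\}}{\{a\}\{b\}}\ \text{ for }(-,-).
\end{equation}

So an elementary arc acts on trees. If it lowers an external edge with $a$ strands, we multiply it by $\{a\}$. We also divide each tree by
\begin{equation}\label{gauge}
\frac1{\{m-1\}!}\prod_{\text{two vertices}}(-1)^i\,\{i+1\}!\,\{i_{de}\}!\,\{i_{df}\}!\,,
\end{equation}
where $d$ is the edge $2$ or $3$. Then the arc sends the tree $P$ to the sum of the trees $P+r\beta$ with coefficients $a_r(P)$, where $\sum a_rT^r$ is exactly \eqref{arcs}. Indeed, the forms $P_d+P_e+P_f$, $P_d+P_e-P_f$ and $P_d-P_e-P_f$ increase when, respectively, $i$ increases, $i_{de}$ increases and $i_{ef}$ decreases. The corresponding cosines in \eqref{M} are $-\{i+2\}$, $\{i_{de}+1\}$ and $\{i_{ef}\}$. This agrees with \eqref{triangle} and \eqref{gauge}.

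The same holds for $\ct$-channel trees. The trace of an endomorphism does not depend on the basis. So for a word $\omega$ leading from $\bar P_i$ to $\bar P_i$, along which the first index of the second momentum stays positive,
\begin{equation}\label{skeintrace}
\tr^\cs_m\sg^\cs(\omega)=\tr^\ct_m\sg^\ct(\omega)\qquad\text{if }\ \bar P_2=p_{m,m'},\quad m'\equiv1\bmod4 .
\end{equation}
For $m'=1$ this holds on a Zariski dense set of values of the other three momenta, and hence identically. The case of general $m'$ follows since \eqref{arcs} is $2\beta^{-1}$-periodic in $P_2$.

A diagram $\gamma$ also acts on trees. We draw it on the boundary sphere and insert its $2r_i$ ends into the $i$-th box, which grows to $m_i+2r_i-1$ strands. In a product the right factor is drawn outside the left one. A box absorbs braids as scalars and kills caps. This has three consequences.
\begin{itemize}
\item A boundary-parallel arc gives zero. Contractible loops and loops around a hole give $n$ and $w_i$.
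\item Under $\rho_i$ one strand crosses $2r_i-1$ strands, encircles $m_i-1$ strands and acquires a curl. With the appropriate crossing convention this gives $-A^{2m_i+2r_i}=e^{i\pi s_i}$.
\item Two ways of leading the ends into the boxes differ by a monomial in $\mathcal R$ which does not depend on $\gamma$. We fix this common factor so that reflection in the real circle acts by $A\mapsto A^{-1}$.
\end{itemize}

\begin{lemma}\label{lem:words}
The operator of a diagram is a linear combination of words in elementary arcs, with coefficients in $\mathcal R[S_j(P_i)^{-1}]$.
\end{lemma}

\begin{proof}
Isotope the diagram into a neighborhood of the chain of arcs $12,23,34$ and of the four holes. Put the strands running along these arcs at different heights. Near each hole there remains a tangle formed by thin strands and the thick one. Expand it by fusing the thin ends with the thick strand one after another. In this basis caps, cups and crossings of thin strands act by ratios of the numbers $\{m_i+j\}$, and encircling the thick strand acts by monomials. Each term of the expansion is a word.
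\end{proof}

Thus a diagram has two operators $\sg^\cs(\gamma)$ and $\sg^\ct(\gamma)$, given by the same combination of words. We write $\sg=\sg^\cs$. Note that $\sg(x)=w(P)$. We denote this function by $x$ as well, and put $x_r=w(P+r\beta)$. The \emph{order} of $\sum a_rT^r$ is the largest $|r|$ with $a_r\ne0$.

\subsection{Image of the skein module}

By the Dehn--Thurston classification, every diagram reduces by the rules above to zero or to a multiple of one of
\[
x^k\gamma_0,\quad\gamma_0=Y_0Y_0',\quad k\ge0,\qquad\text{or}\qquad \gamma_{r,k}=Y_r\rho^{k-k_r}Y_r',\quad r>0,\quad k\in k_r+\Z .
\]
The offset $k_r$ is fixed in the next proposition. Let $\Sk$ be the free $\mathcal R$-module on these diagrams. Put $N_r=S_0S_1\cdots S_{2r-1}$. Since $S_j(P)=2\sin\pi(s+(j-r)\beta^2)$, we have $N_r=h_r\kappa_{r,s}$.

\begin{prop}\label{prop:top}
For a suitable $k_r\in\Z+\ep_r/2$ the operator $\sg(\gamma_{r,k})$ has order $r$, and its coefficient of $T^r$ is
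\begin{equation}\label{top}
\vartheta_r\,e^{i\pi ks}M_r/N_r .
\end{equation}
Here $\vartheta_r=\pm e^{i\pi\sum\alpha_is_i}$, with $\alpha_i\in\frac12\Z$ and $\alpha_i=0$ if $r_i=0$. Also $\sg(\gamma_0)=\vartheta_0M_0$.
\end{prop}

\begin{proof}
Fuse the $2r$ strands crossing $x$ with the internal edge. The top term is one box on $m+2r-1$ strands. It absorbs $\rho$ as $e^{i\pi s}$, which fixes the direction of $\rho$.

In each pair of pants we put the arcs at different heights and absorb them into the vertex one by one. Up to a monomial, an arc between different boundary circles contributes $1$. An arc with both ends on the edge $c$ encircles the $l=i_{ab}$ strands joining the two other edges. The full twist of a thin strand with a box of $l$ strands equals $A^{2l}\,\mathrm{id}+A^{-2}(A^{2l}-A^{-2l})\,e$, where $e$ is the Temperley--Lieb generator between them. The first term produces a cap and vanishes. So this arc contributes a monomial times $\{i_{ab}\}$; it lowers $i_{ab}$ and raises $i_{ac},i_{bc},i$ by one.

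After the rescaling \eqref{gauge} we get $uM_r/N_r$, where $u$ is a root of unity times a monomial $e^{i\pi(\alpha\beta^2+\sum\alpha_is_i+ks)}$. Reflection replaces $u$ by $u^{-1}$. It also replaces our diagram by one which differs from it by powers of $\rho$ and of the $\rho_i$. Hence $u^2$ is a product of integer powers of $e^{i\pi s}$ and of the $e^{i\pi s_i}$ with $r_i>0$. Finally, $k\in\Z+\ep_r/2$ because the coefficients of \eqref{arcs} are $\beta^{-1}$-periodic in $P$. For $r=0$ we have $k=0$ by the symmetry $P\mapsto-P$.
\end{proof}

Let $\mathcal D$ be the module of finite sums $a=\sum_{r\in r_1+r_2+\Z}a_r(P)T^r$ such that
\begin{enumerate}
\item[(D1)] $a_r$ is $\beta^{-1}$-periodic and $a_{-r}(-P)=a_r(P)$;
\item[(D2)] $a$ maps polynomials in $x$ to functions without poles;
\item[(D3)] $a_r/M_r\in\mathcal R[X^{\pm1/2}][S_j(P)^{-1}:j\in\Z]$.
\end{enumerate}
Let $a$ have order $N$, and apply it to the polynomial with roots $x_{r'}$, $|r'|\le N$, $r'\ne r$. By (D2),
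\begin{equation}\label{vand}
a_r\prod_{r'\ne r}(x_r-x_{r'})\ \text{ has no poles},\qquad\text{where }\ x_r-x_{r'}=-\{r-r'\}\,S_{r+r'}(P).
\end{equation}
Thus all poles of $a_r$ are simple, and $N_ra_r$ has no poles for $r=N$.

\begin{prop}\label{prop:image}
The map $\sg$ is an isomorphism $\Sk\to\mathcal D$.
\end{prop}

\begin{proof}
It is injective by Proposition \ref{prop:top}. In particular, the products of elements of $\Sk$ with $x$ and $y$, obtained by resolving crossings, are well defined.

The operators \eqref{arcs} satisfy (D1) and preserve polynomials in $x$. By Lemma \ref{lem:words}, $a=\sg(\gamma)$ satisfies (D1) and (D2), and its denominators are products of $S_j(P)$ and $S_j(P_i)$. To prove (D3), let $a$ have order $N$ and let $0\le r\le N$. Put
\[
f(x,\bar x)=\prod_{r<r'\le N}(\bar x-x_{r'})(\bar x-x_{-r'})\in\mathcal R[x,\bar x].
\]
Let $x$ act on $\Sk$ from the left and $\bar x$ act as $x$ from the right. Then $\sg(f\gamma)$ has order at most $r$, and its coefficient of $T^r$ is $f(x,x_r)a_r$. By Proposition \ref{prop:top},
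\[
f(x,x_r)\,N_r\,a_r/M_r\in\mathcal R[X^{\pm1/2}].
\]
So the denominator of $a_r/M_r$ is a product of $S_j(P)$ and $\{j\}$. The numbers $\{j\}$ are coprime to $M_r$ and do not occur in the denominator of $a_r$. This gives (D3).

Conversely, let $a\in\mathcal D$ have order $r$. Each $S_j(P)$ is a unit times a monic polynomial in $X$, coprime to $M_r$. So \eqref{vand} gives $N_ra_r/M_r\in\mathcal R[X^{\pm1/2}]$. By \eqref{top} and (D1) we can lower the order of $a$ by subtracting an element of $\sg(\Sk)$. Induction completes the proof.
\end{proof}

Put $r_*=1+\sum r_i$. For $r\ge r_*$, right multiplication by $y$ takes a leading coefficient of the form \eqref{top} to one of the same form with $r+1$, up to a unit. Two consecutive powers of $X$ form a basis of $\mathcal R[X^{\pm1}]$ over $\mathcal R[x]$. Therefore $\Sk$ has a basis $b_0,b_1,\dots$ as a left $\mathcal R[x]$-module, consisting of finitely many diagrams and two sequences $\gamma'y^l$, $\gamma''y^l$, $l\ge0$. We number it so that $\sg(b_j)$ has order $j/2+O(1)$. By triangularity we can write uniquely
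\begin{equation}\label{v}
T^r=\sum_{j\le2|r|+C}v_{r,j}(P)\,\sg(b_j).
\end{equation}

\begin{lemma}\label{lem:v}
The functions $M_rv_{r,j}$ belong to $\mathcal R[X^{\pm1/2}]$. Let $\beta$ be real, and let $|\im P|$ stay at a fixed positive distance from $0$ and from all $|\im\mu|$. Then, locally uniformly in $\beta$ and $P_i$,
\begin{equation}\label{vbound}
\sum_j|v_{r,j}(P)|\le e^{C(1+|r|)(1+|\im P|)} .
\end{equation}
\end{lemma}

\begin{proof}
For $r\ne0$ and $k\in\Z+\ep_r/2$ the operator $(X^kM_rT^r-X^{-k}M_{-r}T^{-r})/(X-X^{-1})$ belongs to $\mathcal D$. Taking two consecutive $k$, we express $M_rT^r$ through such operators with monomial coefficients. This proves the first statement; the case $r=0$ is clear.

Write $\sg(y)=y_1T+y_0+y_{-1}T^{-1}$. Then
\[
T^r\sg(y)=y_1(P+r\beta)T^{r+1}+y_0(P+r\beta)T^r+y_{-1}(P+r\beta)T^{r-1}.
\]
By \eqref{top}, the functions $y_0$, $y_{\pm1}$, $1/y_{\pm1}$ are bounded by $e^{C(1+|\im P|)}$ on our lines. Right multiplication by $y$ sends all but finitely many $b_j$ to basis elements, so its $\ell^1$-norm has the same bound. Now \eqref{vbound} follows by induction on $|r|$.
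\end{proof}

\subsection{Decomposition of the functional $\varphi$. Polynomiality}

Now we specialize to $r_is_i\in\Z$, so that $\varphi$ is a functional on $\Sk$. We identify $a\in\Sk$ with $\sg(a)$, and put
\[
\lambda_0(a)=(a_0/M_0)(P_\cs),\qquad\lambda_{r,s}(a)=(h_ra_r/M_r)(P)\quad\text{for }r>0,\ s\in\tfrac1r\Z,
\]
with $P$ as in \eqref{PP}. These values are finite for $\beta^2\notin\mathbb Q$. Indeed, the only $S_j$ which can vanish at $P$ is $S_r=2\sin\pi s$, and it is cancelled by $h_r$.

By a \emph{monomial of length} $\ell\ge2$ we mean a product of at most $\ell$ curves $x,y$ and one diagram from a fixed finite set.

\begin{lemma}\label{lem:mon}
Let $\beta$ be real and let $a$ be a monomial of length $\ell$.
\begin{enumerate}
\item[(i)] We have $|\varphi(a)|\le\ell^{C\ell}$, uniformly in $\beta$ and for bounded weights.
\item[(ii)] On a non-real horizontal line $|a_r|\le C^\ell$. If $\beta$ is admissible, then $|h_ra_r/M_r|\le\ell^{C\ell}$ at the points defining $\lambda_0$ and $\lambda_{r,s}$. If such a point $P$ is real, the bound holds on the segment $[P,P+i]$.
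\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cut $\Sigma$ into a disc. The monomial becomes a stack of $N\le C\ell$ chords at different heights. Number their ends cyclically by $1,\dots,2N$, and call $\prod|j-k|$, taken over the chords $(j,k)$, the size of the stack.

If some chords cross, choose a crossing pair which is closest in height. The chords between them cross neither of the two, so the pair can be made adjacent. Resolving its crossing gives two stacks, with coefficients $A^{\pm1}$ of modulus one. For $j_1<j_2<j_3<j_4$ we have
\[
(j_3-j_1)(j_4-j_2)=(j_2-j_1)(j_4-j_3)+(j_4-j_1)(j_3-j_2),
\]
so the two new sizes add up to the old one. Hence we end with at most $(2N)^N$ crossingless terms. After regluing, each has $O(\ell)$ closed curves.

(ii) The first bound is clear. The function $(a_r/M_r)\prod_{|j|\le C\ell}S_j$ is entire, and its modulus is periodic. It is bounded by $C^\ell$ on two distant horizontal lines, and hence between them. By \eqref{dioph}, at the points in question $|S_j|\ge\ell^{-C}$, except for the factor cancelled by $h_r$.
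\end{proof}

\begin{prop}\label{prop:phi}
There are unique numbers $d_0$ and $d_{r,s}$, with $d_{r,s+2}=(-1)^{\ep_r}d_{r,s}$, such that
\begin{equation}\label{phidec}
\varphi=d_0\lambda_0+\sum_{r>0}\ \sum_{s\in\frac1r\Z/2\Z}d_{r,s}\lambda_{r,s}.
\end{equation}
They are given by \eqref{dformula} and satisfy Theorem \ref{main}(i). Moreover, for admissible $\beta$
\begin{equation}\label{dbound}
|d_{r,s}|\le(2+r)^{Cr}e^{\pi r^2|\im\beta^2|}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Existence.} The Dehn twist along $x$ multiplies a tree by $\bigl((-1)^{m-1}A^{m^2-1}\bigr)^{\pm1}$. So it multiplies $a_r$ by $e^{\pm2\pi irs}$, and all the functionals $\lambda$ are invariant under it. On the elements $x^k\gamma_0$ we have $\varphi=d_0\lambda_0$ with $d_0=\varphi(\gamma_0)/\vartheta_0$. Suppose \eqref{phidec} holds in orders less than $r$. The values of the remainder on $\gamma_{r,k}$ are $2r$-periodic in $k$. By \eqref{top},
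\begin{equation}\label{lamtop}
\lambda_{r,s}(\gamma_{r,k})=\vartheta_re^{i\pi ks}/\kappa_{r,s}.
\end{equation}
So the finite Fourier transform determines the $d_{r,s}$.

\emph{Formula \eqref{dformula} and the degree.} Left multiplication by $\sum e_i$ on $\mathcal U_r$ has the form $nH_0+H_1$. Here $H_0$ multiplies a diagram by the number of its innermost caps on the left side. The operator $H_1$ does not depend on $n$, takes values in the span of diagrams with caps, and adds at most one cap on each side. Hence for large $n$ the system \eqref{JW} has the unique solution
\[
\Pi_{r,s}=\sum_{l\ge0}(-n^{-1}H_0^{-1}H_1)^l\,\pi_{r,s}.
\]
A diagram $D$ with $j$ caps on each side enters it with coefficient $O(n^{-j})$.

The loop $x$ passing under all strands is central in $\mathcal U_r$. Modulo caps it is a polynomial in $\rho$. By uniqueness, $\Pi_{r,s}$ is its eigenvector. The values of $\varphi$ and of all $\lambda$ on $Y_rDY_r'$ depend only on the class of $D$ in $\mathcal U_r$. The functionals $\lambda_0$ and $\lambda_{r',s'}$ are eigenvectors of $x$, with distinct eigenvalues $w_\cs$ and $w_{r',s'}$. So at most one of them is nonzero on $Y_r\Pi_{r,s}Y_r'$. By \eqref{lamtop} it is $\lambda_{r,s}$, with value $\vartheta_re^{i\pi k_rs}/\kappa_{r,s}$. This gives \eqref{dformula}, as an identity of rational functions.

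The arcs of $Y_r,Y_r'$ are essential, so each contractible loop of $Y_rDY_r'$ contains at least two of the $2j$ caps of $D$. To see this, lift the loop to the universal cover: the pieces it visits form a tree, and each leaf contains a cap. Thus $\varphi(Y_rDY_r')=O(n^j)$ and $d_{r,s}=O(\kappa_{r,s})$.

\emph{Polynomiality.} Fix $(r,s_0)$. Let $f(s)=\frac1{2r}\sum e^{i\pi k(s-s_0)}$, summed over $2r$ consecutive $k\in\Z+\ep_r/2$ starting from $\ep_r/2$. Let $E$ be the operator satisfying (D1) whose only coefficients with non-negative index are
\[
E_r=fM_r/h_r,\qquad E_0=\varrho\,M_0/(x-w_{r,s_0}).
\]
When $E$ is applied to a polynomial, the poles at the zeros of $S_0$ cancel between $T^r$ and $T^{-r}$. If $(r,s_0)\notin\Z^2$, then $E_r$ has no other poles, and we put $E_0=0$.

Otherwise $E_r$ has a pole at the point $P_0$ corresponding to $s_0$. There $-P_0\equiv P_0+r\beta$ modulo $\beta^{-1}\Z$, so $x_r=x$, and the pole is cancelled by taking $\varrho=\pm M_r(P_0)/2M_0(P_0)$. This ratio belongs to $\mathcal R$. Indeed, suppose $\mu$ is shifted by $\nu\beta$ with $\nu>0$. Up to signs, its factors are $2\cos\pi\beta(\mu+P_0+(l+\frac12)\beta)$. In $M_0$ the index $l$ runs over $[0,\nu)$ and $[r,r+\nu)$, and in $M_r$ it runs over $[0,r+\nu)$ and $[r,\nu)$.

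Thus $E\in\mathcal D$, and Proposition \ref{prop:image} gives $E\in\Sk$. By \eqref{phidec},
\begin{equation}\label{dE}
d_{r,s_0}=\varphi(E)-d_0\varrho/(w_\cs-w_{r,s_0}).
\end{equation}
Let $\tilde d$ be $d_{r,s_0}$, multiplied by $w_\cs-w_{r,s_0}$ if $(r,s_0)\in\Z^2$. By \eqref{dE}, $\tilde d$ is entire in $\beta^2$ and polynomial in $w_\cs$. By \eqref{dformula}, it is rational in $n,w_\cs$ and polynomial in the other weights. So it is a polynomial, of degree at most $r^2$ in $n$.

\emph{The bound.} Let $1\le\beta^2\le2$ and write $E=\sum f_j(x)b_j$. By \eqref{vbound}, $|f_j|\le e^{Cr\im P}$ for large $\im P$. So the polynomials $f_j$ have degree at most $Cr$ and coefficients at most $C^r$. Lemma \ref{lem:mon}(i) gives $|\tilde d|\le(2+r)^{Cr}$ for $-2\le n\le2$. Bernstein's inequality for polynomials bounded on a segment gives \eqref{dbound} for $\tilde d$. It remains to note that $|w_\cs-w_{r,s_0}|\ge(2+r)^{-C}$ for integer $r,s_0$, by \eqref{dioph}.
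\end{proof}

\section{Crossing symmetry}\label{sec:cross}

\subsection{Expansion of the bilinear series in curves}

In this subsection $\beta$ is real and admissible, and the $s_i$ are again arbitrary.

\begin{prop}\label{prop:exp}
There are numbers $c_{j,k}$, holomorphic in the $P_i$ and locally bounded by $Ce^{-\delta(j^2+k^2)}$, such that for $\im P\ne0$
\begin{equation}\label{Zexp}
Z=\sum_{j,k\ge0}c_{j,k}\,\sg(x^kb_j).
\end{equation}
\end{prop}

\begin{proof}
Put $f_j=\sum_rZ_rv_{r,j}$. On the lines allowed in Lemma \ref{lem:v}, formulas \eqref{Zbound}, \eqref{v} and \eqref{vbound} give
\begin{equation}\label{fbound}
Z=\sum_jf_j\,\sg(b_j),\qquad|f_j(P)|\le C\exp\bigl(-\delta j^2+C|\im P|^2\bigr).
\end{equation}
The $f_j$ are even and $\beta^{-1}$-periodic. Suppose they are entire. Then they are entire functions of $x$, and we define $c_{j,k}$ as their Taylor coefficients. The Cauchy inequalities on the circle $\log|x|=\delta k$ give the required bound.

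So it remains to prove that the $f_j$ are entire. This is a closed condition on the $P_i$, since it implies the vanishing of the negative Laurent coefficients in $x$ at infinity, and this vanishing is enough for \eqref{Zexp}. Hence we may assume that all $\mu$ are non-real.

By \eqref{TPhi} and Lemma \ref{lem:v}, each term $(Z_r/M_r)(M_rv_{r,j})$ is holomorphic for $\im P\ne0$. By the maximum principle, so is $f_j$. Take a strip $|\im P|\le\eta$ which contains no zeros of the functions $M_r$.

For large $N\in r_1+r_2+\Z$ let $L_r$ be the Lagrange polynomials for the nodes $x_r$, $|r|\le N$. Put
\[
Z^{[N]}=\sum_{|r|\le N}\Bigl(\sum_{r'}Z_{r'}L_r(x_{r'})\Bigr)T^r .
\]
This operator satisfies (D1) and agrees with $Z$ on polynomials of degree at most $2N$. By Proposition \ref{prop:entire} it maps them to entire functions. Only such polynomials are used in \eqref{vand}. So the order reduction from the proof of Proposition \ref{prop:image} applies to $Z^{[N]}$, with coefficients holomorphic in the strip. It gives $Z^{[N]}=\sum f_j^{[N]}\sg(b_j)$ with $f_j^{[N]}$ holomorphic in the strip.

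On a non-real horizontal line, \eqref{vand} and \eqref{dioph} give $|L_r(x_{r'})|\le N^{CN}$. Hence, by \eqref{Zbound}, $|Z_r^{[N]}-Z_r|\le N^{CN}e^{-\delta N^2}$ for $|r|\le N$. By \eqref{vbound}, $f_j^{[N]}\to f_j$ uniformly on each such line in the strip. The maximum principle shows that $f_j$ extends holomorphically to the whole strip.
\end{proof}

Apply Proposition \ref{prop:exp} in the $\ct$-channel. We get monomials $a^{(\nu)}$ and numbers $c_\nu$, with Gaussian decay in the length, such that $Z^\ct=\sum c_\nu\sg^\ct(a^{(\nu)})$. The same series of curves represents $Z^\cs$.

\begin{prop}\label{prop:same}
For $\im P\ne0$ we have $Z^\cs=\sum c_\nu\,\sg^\cs(a^{(\nu)})$.
\end{prop}

\begin{proof}
Denote the difference of the two sides by $W=\sum W_rT^r$. It is holomorphic in the $P_i$ on the complement of the zeros of the determinants $\mathfrak d$, and this complement is connected. So we may assume that $\bar P_2$ is real and that $\bar P_1,\bar P_3$ are not.

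Fix $r$ and a word $\omega$ leading from $\bar P_i$ to $P_i$ which has exactly $2|r|$ letters $23$ and no letters $41$. By \eqref{arcs}, the coefficient $\omega_{-r}$ of $\sg^\cs(\omega)$ is not identically zero as a function of the momentum.

First let $\bar P_2=p_{m,m'}$ with $m'\equiv1\bmod4$. For polynomials $f,f'$ put $\omega'=f(x)\,\omega\,f'(x)$. By Lemma \ref{lem:words}, $\omega'$ and all $\omega'a^{(\nu)}$ are combinations of words. Along these words the second momentum moves by an amount bounded independently of $f,f',\nu$, because the words for $x$ and $y$ return it to its initial value. So for large $m$ we can apply \eqref{degtrace} and \eqref{skeintrace}:
\[
\tr^\cs_m\bigl(\sg^\cs(\omega')Z^\cs\bigr)=\tr^\ct_m\bigl(\sg^\ct(\omega')Z^\ct\bigr)=\sum c_\nu\tr^\ct_m\sg^\ct(\omega'a^{(\nu)})=\sum c_\nu\tr^\cs_m\sg^\cs(\omega'a^{(\nu)}).
\]
Thus $\tr^\cs_m(\sg^\cs(\omega')W)=0$. The function $x$ is injective on $\bar P_1+\frac\beta2\Z$, so $f$ and $f'$ can be chosen to isolate one term of this finite sum. We get
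\[
\omega_{-r}(P)\,W_r(P-r\beta)=0\qquad\text{for }P\in\bar P_1+\Lambda_{m,1}.
\]
Any real $\bar P_2$ is a limit of such $p_{m,m'}$ with odd $m\to\infty$. By continuity the equality holds for real $\bar P_2$ and all $P\in\bar P_1+\beta\Z$. These points are dense in a horizontal line modulo $\beta^{-1}\Z$. Hence every $W_r$ vanishes in a half-plane, and by the symmetry (D1) it vanishes in the other half-plane too.
\end{proof}

\subsection{Crossing equations for real $\beta$}

We now prove Theorem \ref{main}(ii); part (i) is contained in Proposition \ref{prop:phi}. The series \eqref{Gs} converges absolutely for every admissible $\beta$, by Lemmas \ref{lem:bound}, \ref{lem:T} and the bound \eqref{dbound}.

Let $\beta$ be real. Define $\lambda_{r,s}(Z)$ as the limit of $h_rZ_r/M_r$ at $P+i\eta$ as $\eta\to+0$, and define $\lambda_0(Z)$ in the same way. By Proposition \ref{prop:same} and Lemma \ref{lem:mon}(ii), these limits exist and equal $\sum c_\nu\lambda(a^{(\nu)})$. On the other hand, \eqref{TPhi} and Lemma \ref{lem:bound} give
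\[
\lambda_{r,s}(Z)=\sum_{j\in\Z}(-1)^{\ep_rj}\,\mathcal T_{r,s+2j},\qquad \lambda_0(Z)=\sum_{j\in\Z}\mathcal T_{0,2\beta P_\cs+2j}.
\]
For $(r,s)\in\Z^2$ the polar parts cancel in the sum, because the limit exists. Therefore, by \eqref{phidec},
\[
G^\cs=d_0\lambda_0(Z^\cs)+\sum_{r,s}d_{r,s}\lambda_{r,s}(Z^\cs)=\sum_\nu c_\nu\,\varphi(a^{(\nu)}).
\]
The order of summation can be changed here. Indeed, a monomial of length $\ell$ has order $O(\ell)$, so by \eqref{dbound} and Lemma \ref{lem:mon}(ii) its terms in \eqref{phidec} sum absolutely to at most $\ell^{C\ell}$, while $c_\nu$ has Gaussian decay.

The same computation in the $\ct$-channel starts from $Z^\ct=\sum c_\nu\sg^\ct(a^{(\nu)})$ and gives $G^\ct=\sum c_\nu\varphi(a^{(\nu)})$. Hence $G^\cs=G^\ct$.

\subsection{Complex $\beta$. The third channel}

We use Privalov's uniqueness theorem: a holomorphic function with zero non-tangential limits on a boundary set of positive measure vanishes identically (see \cite{Koosis}).

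Let $\beta_*^2$ be non-real, and let $\Omega$ be the open quadrant of the $\beta^2$-plane containing it. Fix the $s_i$, and fix $z$ such that the determinants $\mathfrak d$ do not vanish at $\beta_*$. For the moment let $2\beta P_\cs$, $2\beta P_\ct$, $2\beta P_\cu$ be fixed non-integer rational numbers.

Consider a non-tangential cone in $\Omega$ with vertex at an admissible $\beta_0^2>0$. In this cone $|\beta^2-\alpha|\ge\delta|\beta_0^2-\alpha|$ for all real $\alpha$. So \eqref{dioph} holds uniformly near the vertex, and so do Lemmas \ref{lem:fred}--\ref{lem:T} and \eqref{dbound}.

Multiply $G^\cs-G^\ct$ by the four determinants. The product is holomorphic in $\Omega$ and continuous in each such cone up to the vertex. The product of the determinants has the same properties and is not identically zero, so it is nonzero at almost every vertex. At these vertices $G^\cs-G^\ct$ vanishes by the previous subsection. Hence it vanishes at $\beta_*$. For fixed $\beta_*$ the difference is meromorphic in $P_\cs,P_\ct,P_\cu$, so the rationality assumption can be dropped.

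It remains to include $G^\cu$. Let $\tilde G^\cs,\tilde G^\ct$ be the series for the same map and the order $(1,2,4,3)$. We take them at the point $z/(z-1)$ and multiply them by the prefactor of $G^\cu$. Then $\tilde G^\ct$ is a $\cu$-channel series, and we have proved that $\tilde G^\cs=\tilde G^\ct$. We compare $\tilde G^\cs$ with $G^\cs$ term by term.

The constant $D_{r,s}$ is symmetric under $3\leftrightarrow4$. By M\"obius covariance, the products of blocks in the two series differ by $(-1)^{rs+r_1s_1+r_2s_2}$.

On diagrams the two orders are related by the half twist of the holes $3$ and $4$. By \cite{MV} it multiplies a vertex with $a,b,c$ strands, $c$ being the internal edge, by
\[
(-1)^{(a+b-c)/2}A^{\pm(a(a+2)+b(b+2)-c(c+2))/2}.
\]
The quotient $a_r/M_r$ does not depend on the choice of the edge $d$ in \eqref{gauge}. So the half twist multiplies it by $\zeta e^{\mp i\pi rs}$, where $\zeta$ does not depend on $r$, $s$ or the diagram. By \eqref{top}, $\zeta$ is a root of unity independent of $\beta$ and of the weights. By uniqueness in \eqref{phidec}, the coefficients of the two series differ by $\zeta(-1)^{rs}$.

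Thus $\tilde G^\cs$ and $G^\cs$ differ by a root of unity. We include it in the constants $\theta$ of the $\cu$-channel, and obtain $G^\cu=G^\cs$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
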